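# The differential Puiseux theorem for arbitrary vector fields on Hahn fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matusinski described the supports of infinitesimal solutions of formal differential equations over real Hahn fields of finite rank with a derivation of Hardy type. We prove such a theorem for every coefficient field of characteristic zero, every ordered exponent group, and every vector field without non-trivial first integrals. It covers all solutions and gives a sharp bound on the number of independent new exponents. It follows from an exact criterion: a Rayner subfield containing the coefficients of the vector field is differentially algebraically closed in the Hahn field if and only if it contains the constants. We also settle Matusinski's conjecture on non-infinitesimal solutions. Its literal form is false, and it becomes true after a natural rescaling of the support.

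## 1. Introduction

Let $k$ be a field of characteristic $0$, $\Gamma$ an ordered abelian group, and $K=k((t^\Gamma))$ the Hahn field, with valuation $v$ and valuation ring $O$. An additive map $\kappa:\Gamma\to k$ defines the derivation
$$\theta_\kappa\Big(\sum a_\gamma t^\gamma\Big)=\sum\kappa(\gamma)a_\gamma t^\gamma .$$
A *vector field* on $K$ is a derivation
$$\partial=b_1\theta_{\kappa_1}+\dots+b_r\theta_{\kappa_r},\qquad b_i\in K .$$
We fix one, write $y'=\partial y$, and put $T=\bigcup_i\operatorname{supp}b_i$. Every formal vector field in $t_1,\dots,t_r$ has this form, for every monomial order making the $t_i$ infinitesimal.

Let $F=\sum_I F_IY^I\in K[[Y_0,\dots,Y_n]]$ be non-zero. Put $\operatorname{Supp}F=\bigcup_I\operatorname{supp}F_I$ and $y^{(I)}=\prod_j(y^{(j)})^{I_j}$. Following [M], call $y$ *compatible* with $F$ if the family $(F_Iy^{(I)})_I$ is summable: the union of its supports is well-ordered, and each exponent occurs finitely often. Its sum is $F(y)$, and $y$ is a *solution* if $F(y)=0$.

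### Previous results

Finiteness theorems for real exponents go back to Grigoriev–Singer [GS]. Van der Hoeven [H, Cor. 8.38] proved that transseries solutions of polynomial differential equations with grid-based coefficients are grid-based, with a bound on the new exponents in terms of the order. For polynomial equations over series with real exponents tending to infinity, Cano and Fortuny Ayuso [CF] proved that the exponents of a solution have rational rank at most $n$ over those of the equation.

For formal equations in higher rank, the best result I know is Matusinski's [M, Thms. 1.3 and 2.12]. His setting, the *Hardy setting*, is the following:

- $k=\mathbb R$ and $\Gamma=\mathbb R^r$, ordered lexicographically;
- the $\kappa_i$ are the coordinates, and $b_i=t_i'/t_i\ne0$, with $v(b_1)<\dots<v(b_r)$;
- l'Hospital's rule holds: $v(a)\le v(b)\iff v(a')\le v(b')$ whenever $v(a),v(b)\neq0$.

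In this setting $\ker\partial=\mathbb R$. Suppose that $\operatorname{Supp}F$ is well-ordered and $v(y^{(j)})>0$ for $j\le n$. Matusinski shows that the support of a solution $y$ lies in a set obtained from $\operatorname{Supp}F$ and $T$ by finitely many *elementary transformations*. These are sums of sets, generation of monoids, adjunction of a generator, and $A\mapsto A_{\ge\beta}-\beta$. For a non-solution, either the same holds or $v(F(p))$ stabilises along the truncations $p$ of $y$. He removes the condition on the $v(y^{(j)})$ when $F$ is a polynomial. He conjectures [M, §4.3] that this, or a slightly adapted version, holds for all $F$.

Related maximality theorems are known for differential-henselian fields [ADH1, Thm. 7.0.3], [P], and for certain asymptotic fields (see, for example, [ADH2, Cor. 3.9]). They require a non-trivial residual derivation or l'Hospital's rule. We assume neither.

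### New results

For $A\subseteq\Gamma_{\ge0}$, let $A^*$ be the monoid generated by $A$. A *Rayner family* is a collection $\mathcal F$ of well-ordered subsets of $\Gamma$ that contains the singletons and is closed under subsets, finite unions, translations, and $A\mapsto A^*$ for $A\subseteq\Gamma_{\geq 0}$. The series with support in $\mathcal F$ form a field $E$, the *Rayner field* of $\mathcal F$ [R].

In §2 we define the elements of $K$ that are *d-analytic* over $E$. They include the differentially algebraic elements and the solutions of restricted analytic equations and first-order systems.

**Theorem A.** *Let $\mathcal F$ be a Rayner family containing $T$, with Rayner field $E$. The following are equivalent.*

1. *$E$ contains $\ker\partial$.*
2. *$E$ contains every element of $K$ that is differentially algebraic over $E$.*
3. *$E$ contains every element of $K$ that is d-analytic over $E$.*

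For a well-ordered $S\subseteq\Gamma$, an *$S$-monoid* is a monoid of the form
$$\big(P\cup(S_{\ge s_1}-s_1)\cup\dots\cup(S_{\ge s_l}-s_l)\big)^*,\qquad P\subseteq\Gamma_{>0}\text{ finite},\quad s_i\in S .$$
For compatible $y$, define the *rescaled support*
$$S_y(F)=\bigcup_{I:\ y^{(I)}\ne0}\big(\operatorname{supp}F_I+v(y^{(I)})\big).$$
It is well-ordered (§6) and depends on $y$ only through $v(y),\dots,v(y^{(n)})$.

**Theorem B.** *Suppose $\ker\partial=k$, and let $y\neq0$ be any solution of $F=0$.*

(a) *With $S=T\cup S_y(F)$, there is an $S$-monoid $M$ such that $\operatorname{supp}y\subseteq v(y)+M$. One may instead take $S=T\cup\operatorname{Supp}F$ if $F$ is a polynomial, or if $\operatorname{Supp}F$ is well-ordered and $y,\dots,y^{(n)}\in O$.*

(b) *Let $\Gamma_F$ be the group generated by $T\cup\operatorname{Supp}F$, and $\Gamma_y$ the group generated by $\Gamma_F\cup\operatorname{supp}y$. Then $\Gamma_y/\Gamma_F$ is finitely generated, of rank at most $n$.*

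Part (a) removes from [M] the hypotheses of finite rank, real coefficients, Hardy type and infinitesimality. It also replaces an unspecified sequence of transformations by one formula. Part (b) extends the bound of [CF] for $t\,d/dt$ to this generality.

We also strengthen the stabilisation half of Matusinski's theorem, in his setting.

**Theorem C.** *In the Hardy setting, let $y\ne0$ be compatible with $F$, and let $S$ be as in Theorem B(a). There is an $S$-monoid $M$ such that one of the following holds.*

- *$\operatorname{supp}y\subseteq v(y)+M$.*
- *$F(y)\ne0$, and $y$ has a proper truncation $p$, supported in $v(y)+M$, with this property: every $\tilde y\in K$ with $v(\tilde y-y)\ge v(p-y)$ is compatible with $F$, and $F(\tilde y)$ has the same leading term as $F(y)$.*

Section 7 shows that the hypotheses of Theorem B cannot be dropped and disproves the literal conjecture.

The main step is Proposition 7, a local uniformization statement in the spirit of Zariski. It replaces an arbitrarily singular equation by a first-order system with integral coefficients. A Poincaré–Dulac normal form then lowers $r$.

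## 2. Preliminaries

We assume $\Gamma\ne0$, the other case being trivial. We use Neumann's lemma freely. If $A,B$ are well-ordered, so is $A+B$, and each of its elements has finitely many representations. If moreover $A\subseteq\Gamma_{\ge0}$, then $A^*$ is well-ordered. The valuation of a tuple is the minimum of the valuations of its entries.

**Lemma 1.** *The subsets of translates of $S$-monoids form a Rayner family $\mathcal F_S$ containing $S$. Every non-empty $A\in\mathcal F_S$ lies in $\min A+M$ for some $S$-monoid $M$.*

*Proof.* Any two $S$-monoids lie in a third. Both assertions therefore follow once we show that $M_{\ge\beta}-\beta$ lies in an $S$-monoid, for each $S$-monoid $M$ and each $\beta\in\Gamma$.

Write $M=(A_1\cup\dots\cup A_l)^*$, where each $A_i$ is a singleton or a set $S_{\ge s}-s$. Regard the disjoint union of the $A_i$ as an alphabet, with letters from different $A_i$ incomparable. By Higman's lemma [Hi], there are finitely many words of sum $\ge\beta$ such that every word of sum $\geq\beta$ has a subword dominating one of them letter by letter.

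Suppose $\mu\in M_{\geq\beta}$ is the sum of a word whose subword $\tilde a_1\cdots\tilde a_q$ dominates the chosen word $a_1\cdots a_q$. Then
$$\mu-\beta\in\Big(\sum a_j-\beta\Big)+\sum(\tilde a_j-a_j)+M .$$
If $a_j\in S_{\ge s}-s$, then $\tilde a_j-a_j\in S_{\ge s+a_j}-(s+a_j)$. If $a_j$ comes from a singleton, the difference is $0$. So finitely many additional generating sets of the permitted kinds suffice. ∎

Call a map $\Psi$ *contracting* if $v(\Psi h-\Psi\tilde h)>v(h-\tilde h)$ whenever $h\ne\tilde h$.

**Lemma 2.** *Let $V$ be a vector space and $M\subseteq\Gamma$ well-ordered. A contracting self-map of the set of series $\sum_{\gamma\in M}h_\gamma t^\gamma$, $h_\gamma\in V$, has a unique fixed point.*

*Proof.* The coefficient of $t^\gamma$ in $\Psi h$ depends only on the $h_\beta$ with $\beta<\gamma$. Use transfinite recursion. ∎

### Restricted series

Fix a Rayner family $\mathcal F\ni T$ with field $E$. Put $c(\gamma)=\partial t^\gamma/t^\gamma=\sum\kappa_i(\gamma)b_i\in E$.

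For a finite tuple of variables $X$, let $K\langle X\rangle$ be the ring of series $f=\sum f_\gamma(X)t^\gamma$ with $f_\gamma\in k[X]$ and well-ordered support $\{\gamma:f_\gamma\ne0\}$. Equivalently, $f$ is a power series in $X$ whose coefficients form a summable family in $K$. Put $v(f)=\min\operatorname{supp}f$. Let $E\langle X\rangle$ be the subring of series with support in $\mathcal F$. Call $f$ *integral* if $f\in E\langle X\rangle$ and $v(f)\ge0$.

By Neumann's lemma, one may substitute for the variables elements of $O$, or series of valuation $\ge0$. Substitution is associative, does not decrease $v$, and satisfies the chain rule. Substituting integral series preserves $E\langle\cdot\rangle$. We also use the following facts, which come from the corresponding polynomial identities.

- $f(X+H)-f(X)=\sum H_iq_i(X,H)$, with $\operatorname{supp}q_i\subseteq\operatorname{supp}f$.
- For a tuple $x$ in $O$, the Taylor expansion $f(x+H)$ has the same valuation as $f$. Its leading polynomial is a translate of that of $f$.
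- $\partial(f(x))=(\partial f)(x)+\nabla f(x)\cdot x'$, where $\partial f$ is taken coefficientwise. The same holds for each $\theta_\kappa$.

For a tuple $x$ in $O$, put
$$E\langle x\rangle=\{f(x):f\in E\langle X\rangle\},\qquad R_x=\{f(x):f\text{ integral}\},\qquad R_x\langle Y\rangle=\{f(x,Y):f\text{ integral}\}.$$
Say that $\xi$ *refines* $x$ if the entries of $x$ lie in $R_\xi$. Then $R_x\langle Y\rangle\subseteq R_\xi\langle Y\rangle$. By the first fact above, if $\xi$ refines $x$ and $\eta\ge0$, then
$$R_x+t^\eta R_\xi\ \text{ is closed under evaluation of integral series.}\tag{1}$$

**Definition.** An element $y\in K$ is *d-analytic over $E$, of order $\le n$*, if there are $z\in O^s$ and $f_0,\dots,f_n,g\in E\langle Z\rangle$ such that
$$y^{(i)}=f_i(z),\qquad g(z)=0,\qquad \sum_{i=0}^n\alpha_i\nabla f_i(z)=\nabla g(z)\tag{2}$$
for some $\alpha_i\in K$, not all zero.

There are two basic cases.

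**(Eq)** Suppose $z_i=t^{-\lambda_i}y^{(i)}\in O$ for $i\le n$, and $f(z)=0$ with $0\ne f\in E\langle Z\rangle$. The Taylor expansion of $f$ at $z$ is non-zero. So some partial derivative $g$ of $f$, possibly $f$ itself, has $g(z)=0$ and $\nabla g(z)\ne0$. Then (2) holds with $f_i=t^{\lambda_i}Z_i$. This includes all differentially algebraic $y$.

**(Sys)** Suppose $z\in O^s$, $z'\in E\langle z\rangle^s$ and $y\in E\langle z\rangle$. Then (2) holds with $n=s$ and $g=0$, since $s+1$ vectors in $K^s$ are dependent.

Replacing $\partial$ by $t^\tau\partial$ changes $(y,\dots,y^{(n)})$ by an invertible matrix over $E$. It therefore preserves d-analyticity.

## 3. Atlases

Let $\mathcal X\subseteq O^m$ be non-empty and directed by refinement. Call its elements *charts*. For a finite tuple of variables $Y$, put
$$L\langle Y\rangle=\{f(x,Y):x\in\mathcal X,\ f\in E\langle X,Y\rangle\}\subseteq K\langle Y\rangle .$$
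Write $L$ for this ring when $Y$ is empty. We call $\mathcal X$ an *atlas of dimension $m$* if:

- **(A1)** $f(x)\ne0$ for every chart $x$ and every non-zero $f\in E\langle X\rangle$;
- **(A2)** for every $Y$, each element of $L\langle Y\rangle$ of valuation $\ge0$ lies in $R_x\langle Y\rangle$ for some chart $x$.

By (A2) and scaling, each $g\in L\langle Y\rangle$ equals $f(x,Y)$ with $v(f)=v(g)$, for all sufficiently fine $x$. A cofinal subset of an atlas is an atlas. The empty tuple forms the *trivial atlas*, with $L=E$.

Let $\mathcal X$ be an atlas and $w\in O^p$. Define
$$C(w)=\{\gamma\ge0:\ v(w-a)\ge\gamma\text{ for some }a\in L^p\}.$$
This is an initial segment of $\Gamma_{\ge0}$. It has no maximum, because an approximation can be improved by adding the leading term of its error. We write $\beta>C(w)$ if $\beta\in\Gamma\cup\{\infty\}$ exceeds all its elements.

Let $\mathcal X[w]$ be the set of tuples $(x,z)$ with
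$$x\in\mathcal X,\qquad z=t^{-\gamma}(w-a)\in O^p,\qquad a\in R_x^p,\quad \gamma\in C(w).$$
Call $\gamma$ the *radius*. If $(x,z)$ and $(\tilde x,\tilde z)$ have radii $\gamma$ and $\gamma+\eta$ with $\eta\ge0$, then
$$z=b+t^\eta\tilde z,\qquad b\in(L\cap O)^p.\tag{3}$$
So the second tuple refines the first once $\tilde x$ is fine enough. Hence $\mathcal X[w]$ is directed.

The next lemma uses a familiar device of Newton polygon arguments, found for example in [H] and [M]: differentiate until the stable degree is one.

**Lemma 3.** *At least one of the following holds.*

(i) *$\mathcal X[w]$ is an atlas.*

(ii) *There is $\gamma\in C(w)$ with the following property. For every $a\in L^p$ with $z=t^{-\gamma}(w-a)\in O^p$, there are $\ell\in k[Z]$ of degree exactly one and $\varepsilon\in L\langle Z\rangle$ with $v(\varepsilon)>0$, such that*
$$\gamma+v\big(\ell(z)+\varepsilon(z)\big)>C(w).$$

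*Proof.* Take $(x^0,z^0)\in\mathcal X[w]$ of radius $\gamma_0$, and a non-zero $f^0\in E\langle X,Z,Y\rangle$. By (A1), applied coefficientwise, $f=f^0(x^0,Z,Y)$ is non-zero. Let $\beta_j$ be the valuation of the part of $f(z^0+H,Y)$ that is homogeneous of degree $j$ in $H$.

Call $\eta\ge0$ admissible if $\gamma_0+\eta\in C(w)$. The series $f(z^0+t^\eta H,Y)$ has valuation $\min_j(\beta_j+j\eta)$, attained at finitely many $j$. Let $d(\eta)$ be the largest such $j$. Comparing the inequalities for two values of $\eta$ shows that $d(\eta)$ is non-increasing. Fix an admissible $\eta$ at which it takes its least value $d$, and put $\gamma=\gamma_0+\eta$.

Let $a,z$ be as in (ii). Write $z^0=b+t^\eta z$ as in (3), and put $g=f(b+t^\eta Z,Y)\in L\langle Z,Y\rangle$. Then
$$g(z+H,Y)=f(z^0+t^\eta H,Y),\qquad v(g)=\beta_d+d\eta .$$

Suppose $d=0$. Then $f(z^0,Y)=g(z,Y)$ is non-zero, of valuation $\beta_0=v(g)$. If $\beta_0\ge0$, then $g\in R_x\langle Z,Y\rangle$ for fine $x$, so $f(z^0,Y)\in R_{x,z}\langle Y\rangle$. Thus if $d=0$ for all choices of $x^0,z^0,f^0$, then (A1) and (A2) hold for $\mathcal X[w]$.

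Suppose $d\ge1$ for some choice. Choose a monomial $H^\alpha H_iY^J$, with $|\alpha|=d-1$, whose coefficient in $f(z^0+H,Y)$ has valuation $\beta_d$. Let $G\in L\langle Z\rangle$ be the coefficient of $Y^J$ in
$$t^{-\beta_d-d\eta}(\partial/\partial Z)^\alpha g .$$
The linear part of $G(z+H)$ has valuation $0$, because the characteristic is zero. Its parts of degree $\geq2$ have positive valuation, by the definition of $d(\eta)$.

For every admissible $\eta'\ge\eta$ we have $d(\eta')=d$, so $\beta_{d-1}-\beta_d\ge\eta'$. Therefore
$$\gamma+v(G(z))\ \ge\ \gamma+\beta_{d-1}-\beta_d-\eta\ \ge\ \gamma_0+\eta' .$$
As $C(w)$ has no maximum, $\gamma+v(G(z))>C(w)$. In particular $v(G(z))>0$. So $v(G)=0$ and the leading polynomial $\ell$ of $G$ has degree one. Take $\varepsilon=G-\ell$. ∎

**Lemma 4.** *If $w\in O\setminus L$, then $\mathcal X[w]$ is an atlas.*

*Proof.* Otherwise (ii) holds. After multiplication by an element of $k^\times$, it gives $G=Z-\alpha-\varepsilon(x,Z)$ with $\alpha\in k$, $\varepsilon\in E\langle X,Z\rangle$, $v(\varepsilon)>0$ and $\gamma+v(G(z))>C(w)$. Lemma 2 gives an integral $h(X)$ with $h=\alpha+\varepsilon(X,h)$. Then $v(z-h(x))=v(G(z))$. So the non-zero element $w-a-t^\gamma h(x)$ has valuation $>C(w)$, contradicting the definition of $C(w)$. ∎

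Given $y\in K$, call a tuple $(x_0,\dots,x_l)$ in $O$ *triangular* if
$$y^{(i)}\in t^\Gamma x_i+E\langle x_0,\dots,x_{i-1}\rangle\qquad(0\le i\le l).$$

**Lemma 5.** *If $y$ is d-analytic of order $\le n$, then an atlas all of whose charts are triangular has dimension at most $n$.*

*Proof.* Suppose the dimension exceeds $n$, and take $z,f_i,g$ as in (2). Using Lemma 4, successively adjoin each entry of $z$ not already in $L$. The resulting atlas has a chart $\xi$ with $z=\psi(\xi)$, where $\psi$ is integral. This chart begins with a chart of the original atlas. Hence $y^{(i)}=\phi_i(\xi)$ for $i\le n$, with $\phi_i\in t^\Gamma X_i+E\langle X_0,\dots,X_{i-1}\rangle$.

By (A1), $f_i\circ\psi=\phi_i$ and $g\circ\psi=0$. The chain rule and (2) give $\sum\alpha_i\nabla\phi_i(\xi)=0$. These gradients are linearly independent by triangularity, a contradiction. ∎

## 4. Reduction to an integral system

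In this section assume $T\subseteq\Gamma_{\ge0}$. Then $v(a')\ge v(a)$ for all $a\in K$, so every ideal of $O$ is stable under $\partial$.

The following is a formal centre manifold lemma. It removes high derivatives that occur only in small terms.

**Lemma 6.** *Let $x\in O^m$ and $u\in O$ satisfy $x'=A(x,u)$, with $A$ integral. Let $0\le q\le p$ and*
$$G=U_q-B(X,U_0,\dots,U_{q-1})-\varepsilon(X,U_0,\dots,U_p),$$
*with $B,\varepsilon$ integral and $v(\varepsilon)>0$. Then there is $e\in u^{(q)}+R_{x,u,\dots,u^{(q-1)}}$ such that $v(e)=v\big(G(x,u,\dots,u^{(p)})\big)$.*

*Proof.* For integral $h(X,U_0,\dots,U_{q-1})$, put $V_i=U_i$ for $i<q$ and $V_q=h$. Define
$$\delta_h=\partial+A(X,V_0)\cdot\nabla_X+\sum_{i<q}V_{i+1}\frac{\partial}{\partial U_i},\qquad V_{i+1}=\delta_hV_i\quad(i\ge q).$$
By induction, each $V_i$ is integral and $v(V_i(h)-V_i(\tilde h))\ge v(h-\tilde h)$. So the map $h\mapsto B+\varepsilon(X,V_0,\dots,V_p)$ is contracting. It preserves the set of series supported in the monoid generated by $T$ and the supports of $A,B,\varepsilon$. Let $h$ be its fixed point there.

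Put $\xi=(x,u,\dots,u^{(q-1)})$ and $e=u^{(q)}-h(\xi)$. The chain rule gives $\partial(f(\xi))\equiv(\delta_hf)(\xi)\pmod{eO}$ for integral $f$. Since $eO$ is stable under $\partial$, induction gives $u^{(i)}\equiv V_i(\xi)\pmod{eO}$ for all $i$. Hence
$$G(x,u,\dots,u^{(p)})=e+\varepsilon(x,V(\xi))-\varepsilon(x,u,\dots,u^{(p)})$$
differs from $e$ by $e$ times an element of positive valuation. ∎

**Proposition 7.** *If $y$ is d-analytic of order $\le n$, there are $m\le n$ and $x\in O^m$ such that $y\in E\langle x\rangle$ and $x'=A(x)$, with $A$ integral.*

*Proof.* We may assume $y\ne0$. A *stage* is a pair $(\mathcal X,w)$, with $\mathcal X$ an atlas and $w\in O$, such that for every chart $x$:

- the entries of $x'$ lie in $R_{x,w}$;
- the tuple $(x,w)$ is triangular.

The trivial atlas with $w=t^{-v(y)}y$ is a stage. By Lemma 5 there is a stage $(\mathcal X,w)$ of maximal dimension $m\le n$. If $w\in L$, then $w\in R_x$ for some chart $x$, and this chart proves the proposition.

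Suppose $w\notin L$, and put $C=C(w)$. We construct a stage of larger dimension.

*Step 1: approximating the derivatives of $w$.* Let $x\in\mathcal X$, $a_0\in R_x$, $\gamma\in C$ and $u=t^{-\gamma}(w-a_0)\in O$. We claim that there are $a_i\in R_x$ with
$$z_i:=t^{-\gamma}(w^{(i)}-a_i)\in u^{(i)}+R_{x,u,\dots,u^{(i-1)}}\qquad(i\ge0).\tag{4}$$
For $i=0$ we have $z_0=u$. For the inductive step, differentiate to get
$$w^{(i+1)}=a_i'+t^\gamma(z_i'+c(\gamma)z_i).$$
By (1), $a_i'\in R_{x,w}\subseteq R_x+t^\gamma R_{x,u}$. Also $z_i'+c(\gamma)z_i\in u^{(i+1)}+R_{x,u,\dots,u^{(i)}}$. This proves (4). It follows that $C(w,\dots,w^{(p)})=C$ for every $p$.

Differentiating the last triangularity relation for $(x,w)$ gives, for every chart $x$,
$$y^{(m+i)}\in t^\Gamma w^{(i)}+E\langle x,w,\dots,w^{(i-1)}\rangle\qquad(i\ge0).\tag{5}$$
So all charts of $\mathcal X[w,\dots,w^{(p)}]$ are triangular.

*Step 2: an approximate relation.* By Lemma 5 there is a least $p$ such that $\mathcal X[w,\dots,w^{(p)}]$ is not an atlas. Take $\gamma$ from Lemma 3(ii). Choose $x,a_0,u$ as in Step 1 for this $\gamma$, and apply (ii) with the centres $a_0,\dots,a_p$ of (4). Refine $x$ so that $\varepsilon=\varepsilon_0(x,Z)$, with $\varepsilon_0$ integral of positive valuation.

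Let $Z_q$ be the last variable occurring in $\ell$. Substitute (4) into $\ell+\varepsilon$ and divide by the coefficient of $Z_q$ in $\ell$. The result has the form required in Lemma 6. We obtain
$$e\in u^{(q)}+R_{x,u,\dots,u^{(q-1)}},\qquad \gamma+v(e)>C.\tag{6}$$
If $q=0$, then $t^\gamma e$ lies in $w+L$, so it is non-zero and its valuation belongs to $C$. This contradicts (6). Hence $1\le q\le p$.

By minimality of $p$, the set $\mathcal Y=\mathcal X[w,\dots,w^{(q-1)}]$ is an atlas, of dimension $m+q$. Put $z=(z_0,\dots,z_{q-1})$. The triangular form of (4) gives $R_{x,z}=R_{x,u,\dots,u^{(q-1)}}$. By (4) and (6),
$$z'\in R_{x,z,e}^{\,q},\qquad w^{(q)}\in t^\gamma e+R_{x,z}.\tag{7}$$
Let $\hat w=t^{-v(e)}e$ if $e\ne0$, and $\hat w=0$ otherwise.

*Step 3: the new stage.* Let $(\tilde x,\tilde z)\in\mathcal Y$ have radius $\gamma+\eta$, with $\eta\ge0$. Write $z=b+t^\eta\tilde z$ as in (3). Refine $\tilde x$ so that the entries of $x$ and $b$ lie in $R_{\tilde x}$. Put
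$$\hat R=R_{\tilde x,\tilde z,\hat w},\qquad Q=R_{\tilde x}+t^\eta\hat R .$$
The set $Q$ contains the entries of $\tilde x$, $x$ and $z$. It contains $e$, because $v(e)>\eta$ by (6). By (1) it contains $R_{x,z,e}$, hence $w$, and hence $R_{\tilde x,w}$. So it contains the entries of $z'$ and $b'$. Thus
$$t^\eta(\tilde z'+c(\eta)\tilde z)=z'-b'\in Q^q .$$
Consequently each entry of $\tilde z'$ is the sum of an element of $L$ and an element of $\hat R$. The first summand lies in $O$, since $\tilde z'\in O^q$. By (A2), it lies in $R_{\tilde x}$ after a further refinement of $\tilde x$.

For this refined chart, the entries of $\tilde z'$ lie in $\hat R$. So do those of $\tilde x'$, as $R_{\tilde x,w}\subseteq\hat R$. By (5) and (7), the tuple $(\tilde x,\tilde z,\hat w)$ is triangular.

The charts so obtained are cofinal in $\mathcal Y$. Together with $\hat w$ they form a stage of dimension $m+q>m$, a contradiction. ∎

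## 5. Proof of Theorem A

The implications $3\Rightarrow2\Rightarrow1$ follow from (Eq) and the equation $y'=0$. We prove $1\Rightarrow3$ by induction on $r$, for all $k,\Gamma,\mathcal F$ simultaneously. If $\partial=0$, in particular if $r=0$, then $K=\ker\partial\subseteq E$.

Otherwise, divide $\partial$ by a monomial so that $\min_i v(b_i)=0$. By Proposition 7, it suffices to show that
$$x\in O^m,\quad x'=A(x),\quad A\text{ integral}\quad\Longrightarrow\quad x\in E^m.\tag{8}$$
Let $\bar b_i$ be the constant term of $b_i$, and put
$$\kappa=\sum\bar b_i\kappa_i,\qquad\theta=\theta_\kappa,\qquad\Gamma_1=\ker\kappa,\qquad K_1=k((t^{\Gamma_1})),\qquad E_1=E\cap K_1.$$
Then $E_1$ is a Rayner subfield of $K_1$. The operator $\partial-\theta$ strictly increases valuations.

*Step 1: we may assume $b_i\in E_1$.* Let $M=T^*$. For $g=(g_1,\dots,g_r)$ supported in $M\setminus\{0\}$, define
$$\sigma_g\Big(\sum a_\gamma t^\gamma\Big)=\sum a_\gamma t^\gamma\exp\Big(\sum_i\kappa_i(\gamma)g_i\Big).$$
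This ring homomorphism commutes with summable sums, and $\sigma_g-1$ strictly increases valuations. Lemma 2, applied on $\operatorname{supp}a+M$, solves $\sigma_gh=a$. So $\sigma_g$ is an automorphism and $\operatorname{supp}\sigma_g^{\pm1}a\subseteq\operatorname{supp}a+M$. In particular, $\sigma_g^{\pm1}$ preserve $E$ and integral series, and commute with evaluation.

Put $\tilde\partial=\sum(\bar b_i+e_i)\theta_{\kappa_i}$, with $e_i$ to be found. Evaluation on monomials shows that $\partial\sigma_g=\sigma_g\tilde\partial$ provided $b_i+\partial g_i=\bar b_i+\sigma_ge_i$ for all $i$. This condition reads
$$e_i-\theta g_i=(b_i-\bar b_i)+(\partial-\theta)g_i-(\sigma_g-1)e_i .$$
Seek $e$ supported in $(M\setminus\{0\})\cap\Gamma_1$ and $g$ supported in $M\setminus\Gamma_1$. The left side is a valuation-preserving linear bijection from such pairs onto the $r$-tuples supported in $M\setminus\{0\}$. The right side is contracting in $(e,g)$, since
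$$v\big((\sigma_g-\sigma_{\tilde g})e_i\big)\ge v(e_i)+v(g-\tilde g).$$
Lemma 2 gives a solution. Transport by $\sigma_g^{-1}$ preserves the hypothesis on constants and the assertion (8).

So assume $b_i\in E_1$. Then $\theta$ commutes with $\partial$, and $K_1$ is stable under $\partial$. On $\Gamma_1$ we have the non-trivial relation $\sum\bar b_i\kappa_i=0$. Hence $\partial|_{K_1}$ is a vector field with $r-1$ terms and coefficients in $E_1$. Its constants lie in $E_1$. By induction,
$$\text{every element of }K_1\text{ that is d-analytic over }E_1\text{ lies in }E_1.\tag{9}$$

*Step 2: normal form of the system.* We may assume $x\notin k^m$. Let $\gamma$ be the least positive exponent occurring in $x$. Write $x=a+t^\gamma z$, where $a$ is supported in $\{0,\gamma\}$ and $v(z)>0$. Then $z'=\tilde A(z)$, where
$$\tilde A=t^{-\gamma}\big(A(a+t^\gamma Z)-a'\big)-c(\gamma)Z .$$
The linear terms of $\tilde A$ have valuation $\ge0$, and its higher terms have valuation $\ge\gamma$. Its constant term has positive valuation, because $z$ and $z'$ do. Thus
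$$z'=A_0z+\varepsilon(z),\qquad A_0\in k^{m\times m},\quad\varepsilon\in E\langle Z\rangle^m,\quad v(\varepsilon)>0.$$

A finite extension $k'/k$ replaces $K$, $E$ and $\ker\partial$ by their tensor products with $k'$. It preserves our hypotheses, and $(k'\otimes E)\cap K=E$. After such an extension and a linear change of $z$, we may assume $A_0$ is in Jordan form, with diagonal part $\Lambda=\operatorname{diag}(\rho_1,\dots,\rho_m)$.

Give a term $t^\beta Z^\alpha$ in the $i$-th component the *weight* $\kappa(\beta)+\alpha\cdot\rho-\rho_i$. Call it *resonant* if its weight is zero. Writing $\mathrm D\phi$ for the Jacobian matrix, set
$$\mathcal L\phi=\theta\phi+\mathrm D\phi\cdot A_0Z-A_0\phi .$$
On the finite-dimensional space of terms with given $\beta$ and $|\alpha|$, this operator is multiplication by the weight plus a commuting nilpotent operator. It is therefore bijective on the non-resonant part of that space.

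Consider the equation
$$\psi-\mathcal L\phi=\varepsilon+(\partial-\theta)\phi+\mathrm D\phi\cdot\varepsilon-\big(\psi(Z+\phi)-\psi(Z)\big).\tag{10}$$
Here $\psi$ is to have only resonant terms and $\phi$ only non-resonant terms, and both are to be supported in $(T\cup\operatorname{supp}\varepsilon)^*\setminus\{0\}$. As in Step 1, the left side is a valuation-preserving linear bijection and the right side is contracting. Lemma 2 gives a solution.

Put $\zeta=z+\phi(z)$ and $B=A_0Z+\psi$. By (10) and the chain rule, $\zeta'=B(\zeta)$. All terms of $B$ are resonant, which means that
$$\theta B+\mathrm DB\cdot\Lambda Z=\Lambda B.\tag{11}$$

*Step 3: descent to $K_1$.* Put $\omega=\theta\zeta-\Lambda\zeta$. As $\theta$ commutes with $\partial$, (11) gives
$$\omega'=(\theta B)(\zeta)+\mathrm DB(\zeta)\,\theta\zeta-\Lambda B(\zeta)=\mathrm DB(\zeta)\,\omega .$$
Suppose $\omega\ne0$, with leading term $\omega_\mu t^\mu$. Comparing coefficients of $t^\mu$ gives $A_0\omega_\mu=\kappa(\mu)\omega_\mu$, and hence $\Lambda\omega_\mu=\kappa(\mu)\omega_\mu$. But $\omega_\mu=(\kappa(\mu)-\Lambda)\zeta_\mu$. So $\omega_\mu$ lies in both the kernel and the image of a diagonal matrix, and is zero. This contradiction shows that $\theta\zeta=\Lambda\zeta$.

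For each $i$ with $\zeta_i\ne0$, put $\gamma_i=v(\zeta_i)>0$ and $u_i=t^{-\gamma_i}\zeta_i$. Every exponent $\beta$ of $\zeta_i$ has $\kappa(\beta)=\rho_i$, so $u_i\in K_1\cap O$. Moreover,
$$u_i'=t^{-\gamma_i}B_i(\zeta)-c(\gamma_i)u_i .$$
Substitute $\zeta_j=t^{\gamma_j}u_j$, or $\zeta_j=0$, on the right. Since $B$ is resonant, the result is a series in $E_1\langle U\rangle$ evaluated at $u$. By (Sys) and (9), $u_i\in E_1$. Hence $\zeta\in E^m$.

Finally, $z$ is the unique fixed point in $O^m$ of the contraction $h\mapsto\zeta-\phi(h)$. By Lemma 2, this fixed point is supported in $(\operatorname{supp}\zeta\cup\operatorname{supp}\phi)^*$. So $z\in E^m$, and $x\in E^m$. ∎

## 6. Proofs of Theorems B and C

Let $y$ be compatible with $F$. Whenever $y^{(j)}\ne0$, put $\lambda_j=v(y^{(j)})$ and $\xi_j=t^{-\lambda_j}y^{(j)}$. The $\xi_j$ are units of $O$, and all products of their inverses are supported in one well-ordered monoid. So the family $F_It^{v(y^{(I)})}$, indexed by the $I$ with $y^{(I)}\ne0$, is summable. In particular, $S_y(F)$ is well-ordered.

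Let $S$ be as in Theorem B(a), and let $E$ be the Rayner field of $\mathcal F_S$. In every case $S_y(F)\in\mathcal F_S$. Indeed, for a polynomial, $S_y(F)$ lies in finitely many translates of $\operatorname{Supp}F$. If all $\lambda_j\ge0$, it lies in $\operatorname{Supp}F+\{\lambda_j\}_j^*$. Thus, if $y,\dots,y^{(n)}$ are non-zero, then
$$f=\sum_I F_It^{I\cdot\lambda}Z^I\in E\langle Z\rangle,\qquad f\neq0,\qquad f(\xi)=F(y).\tag{12}$$

### Proof of Theorem B

(a) If $y^{(j)}=0$ for some $j\le n$, then $y$ is differentially algebraic. Otherwise it is d-analytic, by (12) and (Eq). Theorem A gives $y\in E$, and Lemma 1 concludes.

(b) The set $T\cup S_y(F)$ lies in $\Gamma_F+\sum\mathbb Z\lambda_j$. By (a), $\Gamma_y/\Gamma_F$ is a subgroup of a finitely generated abelian group, so it is finitely generated.

For the rank we use auxiliary derivations, as in [CF]. We may assume that $(\partial F/\partial Y_j)(y)\neq 0$ for some $j$. Indeed, if some $y^{(j)}=0$ with $j\le n$, replace $F$ by $Y_j$. Otherwise all partial derivatives of $F$ are summable at $y$, and by (12) we may replace $F$ by one of them, as in (Eq). We keep the original groups $\Gamma_F$ and $\Gamma_y$.

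For $\varphi\in\operatorname{Hom}(\Gamma_y/\Gamma_F,k)$, the derivation $\theta_\varphi$ of $k((t^{\Gamma_y}))$ kills the $b_i$ and the $F_I$. So it commutes with $\partial$, and applying it to $F(y)=0$ gives
$$\sum_{j=0}^n\frac{\partial F}{\partial Y_j}(y)\,(\theta_\varphi y)^{(j)}=0 .$$
The solutions of this non-trivial linear equation form a space of dimension at most $n$ over $\ker\partial=k$. The $k$-linear map $\varphi\mapsto\theta_\varphi y$ is injective, because $\operatorname{supp}y$ generates $\Gamma_y/\Gamma_F$. Hence this group has rank at most $n$. ∎

### Proof of Theorem C

If $y\in E$, apply Lemma 1. Suppose $y\notin E$. By Theorem A no derivative of $y$ vanishes, so (12) holds.

Write $y_{<\mu}$ for the truncation of $y$ below $\mu$. The set $D=\{\mu:y_{<\mu}\in E\}$ has no maximum. Let $\Delta$ be the smallest convex subgroup such that $D_{\ge\mu}\subseteq\mu+\Delta$ for some $\mu\in D$, and fix such a $\mu$. Then $\Delta=\{0\}^{j-1}\times\mathbb R^{r-j+1}$ for some $j\le r$.

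Write $y=y_{<\mu}+t^\mu w$, and let $\mathcal X$ be the trivial atlas. Then $C=C(w)$ lies in $\Delta$. By minimality of $\Delta$, the $j$-th coordinates of the elements of $C$ have no maximum.

Let $\delta$ be $\partial$ divided by the leading term of $b_j$. For $\gamma\in\Delta$,
$$\delta t^\gamma=(\gamma_j+e_\gamma)t^\gamma,$$
where all the $e_\gamma$ are supported in one set $T'\in\mathcal F_S$ of positive elements. Let $\mathfrak p=\{a:v(a)>\Delta\}$. Comparing $a\in\mathfrak p$ with each $t_j^N$ by l'Hospital's rule gives $\delta\mathfrak p\subseteq\mathfrak p$. Hence
$$\delta(t^\gamma O)\subseteq t^\gamma O\qquad(\gamma\in\Delta).\tag{13}$$
So $\mathbf w=(w,\delta w,\dots,\delta^nw)$ has $C(\mathbf w)=C$.

*Claim: $\mathcal X[\mathbf w]$ is an atlas.* Suppose not, and take $\gamma$ from Lemma 3(ii). Write $w=a+t^\gamma u$ with $a\in E$ and $u\in O$. Apply (ii) with centres $\delta^ia$, so that $z_i=t^{-\gamma}\delta^i(t^\gamma u)$. Let $\ell_i$ be the coefficient of $Z_i$ in $\ell$, and put $\chi(s)=\sum\ell_is^i\neq0$.

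As $\chi$ has finitely many roots, there is $\nu\ge0$ with $\gamma+\nu\in C$ such that $\chi(\beta_j)\ne0$ for all $\beta\in C_{\ge\gamma+\nu}$. Then $u_{<\nu}\in E$, so
$$M=(T'\cup\operatorname{supp}\varepsilon\cup\operatorname{supp}u_{<\nu})^*\in\mathcal F_S .$$
Since $u\notin E$, there is a least $\eta\in\operatorname{supp}u\setminus M$. We have $\eta\ge\nu$, and $\gamma+\eta\in C$ because $u_{<\eta}\in E$. Modulo terms of valuation $>\eta$, which include $\mathfrak p$, the element $z_i$ is a series supported in $M$ plus $u_\eta(\gamma_j+\eta_j)^it^\eta$. So the coefficient of $t^\eta$ in $\ell(z)+\varepsilon(z)$ is $u_\eta\chi(\gamma_j+\eta_j)\ne0$. This contradicts (ii) and proves the claim.

For any $\tilde y=y_{<\mu}+t^\mu\tilde w$, the tuple $(t^{-\lambda_i}\tilde y^{(i)})_{i\le n}$ is a fixed invertible affine function, over $E$, of $(\tilde w,\dots,\delta^n\tilde w)$. Let $\phi$ be this function expressed in a chart $z$ of $\mathcal X[\mathbf w]$. Then $\phi(z)=\xi\in O^{n+1}$. By (A2) and (A1), $\phi$ is integral for all sufficiently fine $z$.

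The series $g=f\circ\phi$ is non-zero; otherwise the chain rule would make all partial derivatives of $f$ vanish at $\xi$. By (A1), $F(y)=g(z)\ne0$. Let $\alpha t^\beta$ be its leading term. By (A2) and (A1) again, $v(g-\alpha t^\beta)>\beta$ in a sufficiently fine chart, say of radius $\gamma$.

If $v(\tilde y-y)\ge\mu+\gamma$, then by (13) the coordinates $\tilde z$ of $\tilde y$ in this chart lie in $O$. So $\tilde y$ is compatible, and $F(\tilde y)=g(\tilde z)$ has leading term $\alpha t^\beta$. Take $p=y_{<\mu+\gamma}\in E$ and apply Lemma 1. ∎

## 7. Examples and sharpness

**A vector field outside the Hardy setting.** Give $\Gamma=\mathbb Q^2$ any order making $t_1,t_2$ infinitesimal, and consider the resonant saddle
$$\partial=(1+t_1t_2)\,t_1\frac{\partial}{\partial t_1}-t_2\frac{\partial}{\partial t_2}.$$
It preserves the grading $\deg t_1^at_2^b=a-b$. In non-zero degree it preserves valuations, and in degree zero $\partial(t_1t_2)^a=a(t_1t_2)^{a+1}$. So $\ker\partial=k$, and Theorem B applies. L'Hospital's rule fails for every such order: if $t_i$ is the variable of larger valuation and $h=(t_1t_2)^{1/4}$, then $v(h)<v(t_i)$ but $v(h')>v(t_i')$.

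**The literal conjecture of [M] is false.** Take $K=\mathbb R((t^{\mathbb R}))$, $\partial=t\,d/dt$ and $\alpha=\sqrt2$. Let
$$F=t^{-\alpha}-Y_0+\sum_{j\ge2}t^{m_j}Y_0^{j^2},\qquad m_j=\lceil j^2\alpha\rceil+j .$$
The substitution $y=t^{-\alpha}z$ turns $F=0$ into
$$z=1+\sum_{j\ge2}t^{\omega_j}z^{j^2},\qquad \omega_j=m_j-(j^2-1)\alpha\in(j,j+3).$$
Lemma 2 gives a solution $z$ with non-negative coefficients and $v(z)=0$. So $y$ is a compatible solution of $F=0$, and every $\omega_j$ lies in $\operatorname{supp}z$.

Both $\operatorname{Supp}F\subseteq\{-\alpha\}\cup\mathbb N$ and $T=\{0\}$ belong to $\mathcal F_\emptyset$, which is closed under elementary transformations. By Lemma 1, the literal conjecture would give $\operatorname{supp}z\subseteq P^*$ for a finite set $P\subset\mathbb R_{>0}$. Then $\omega_j$ would be a sum of $O(j)$ elements of $P$. Take a $\mathbb Q$-linear map $\pi:\mathbb R\to\mathbb Q$ with $\pi(1)=0$ and $\pi(\alpha)=1$. We would get $j^2-1=|\pi(\omega_j)|=O(j)$, which is absurd. So the rescaling in Theorem B(a) cannot be omitted.

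**The hypothesis $\ker\partial=k$ is necessary.** Suppose $\Gamma$ is divisible, $T$ lies in a finitely generated group (as for every formal vector field), and $\ker\partial\ne k$. Then there is a constant $h=t^\gamma(1+\varepsilon)$ with $\gamma>0$ and $v(\varepsilon)>0$. Let $H$ be the group generated by its support.

If $H$ is not finitely generated, $h$ violates the conclusions of Theorem B for the equation $y'=0$. If it is, take $y=\sum_p h^{1-1/p}$, over all sufficiently large primes $p$. The summands are supported in distinct cosets of $H$. So $\operatorname{supp}y$ contains every $(1-1/p)\gamma$ and lies in no finitely generated group, although $y'=0$.

**The sum defining $\partial$ must be finite.** Let $\Gamma=\bigoplus_{i\ge0}\mathbb Ze_i$, ordered lexicographically. Put $\tau_i=e_0+\dots+e_i$ and $\partial=-\sum_{i\geq0} t^{\tau_i}\theta_{\kappa_i}$, where the $\kappa_i$ are the coordinates. This is $d/dx$, with $t^{-e_i}$ the $i$-th iterated logarithm of $x$. Its constant field is $k$, and $T=\{\tau_i\}$ is well-ordered.

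The series $y=\sum_{i\ge1}t^{-e_i}$ satisfies $y'=\sum_{i\ge0}t^{\tau_i}$. Here $S=T\cup\{0\}$. In any translate of an $S$-monoid, all coordinates of sufficiently large index are non-negative. So no such translate contains $\operatorname{supp}y$.

**The bound $n$ is attained.** If $\alpha_1,\dots,\alpha_n\in\mathbb R$ are linearly independent over $\mathbb Q$, then $y=\sum t^{\alpha_i}$ solves $\prod_i(t\,d/dt-\alpha_i)\,y=0$. Here $\Gamma_F=0$ and $\Gamma_y\cong\mathbb Z^n$.
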